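\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
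\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}

\begin{document}

\title[Generic harmonic cores]{Harmonic cores of generic quasimorphisms are Poisson boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Hartnick attached to a quasimorphism and a symmetric random walk a uniquely stationary boundary, the left-harmonic core. We identify this boundary. On every countable acylindrically hyperbolic group there is an open dense set of quasimorphism classes whose core is the full Poisson boundary, simultaneously for all non-degenerate random walks of finite entropy. We also extend their theorem, on every countable group, to walks with no symmetry and no moments. As an application, every non-trivial class yields a uniform approximate lattice whose hull has a unique stationary measure and no invariant one.
\end{abstract}
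\maketitle

\section{Introduction}
Bj\"orklund and Hartnick \cite{BH23} showed that all stationary measures on the hull of a quasimorphism lie over one common quotient of the Poisson boundary. Our main result, Theorem \ref{ThmMain}, says that for a generic quasimorphism on an acylindrically hyperbolic group this quotient is the Poisson boundary itself. We begin with the consequences for approximate lattices.

\subsection{Stationary measures for twisted approximate lattices}
Let $\Gamma$ be a countable group. By a \emph{quasimorphism} we mean a function $\phi:\Gamma\to\bR$ with $\phi(e)=0$ and finite \emph{defect}
\[
D(\phi):=\sup_{g,h\in\Gamma}|\phi(gh)-\phi(g)-\phi(h)|.
\]
We write $[\phi]$ for the set of quasimorphisms at bounded distance from $\phi$, and call $\phi$ \emph{cohomologically trivial} if $[\phi]$ contains a homomorphism. Let $Q(\Gamma)$ be the space of quasimorphisms modulo the cohomologically trivial ones, normed by the infimum of the defect over a class.

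A \emph{uniform approximate lattice} in a locally compact group is an approximate subgroup which is uniformly discrete and relatively dense. The \emph{hull} $\Omega_P$ of a closed set $P$ is its orbit closure in the Chabauty topology. Fix a uniform approximate lattice $P\subset\bR$ such that $\bR$ acts freely and uniquely ergodically on $\Omega_P$. Following \cite{BH23}, we consider the twists
\[
P(\phi):=\{(g,t)\in\Gamma\times\bR\mid \phi(g)+t\in P\}.
\]
Let $\widetilde p$ be a symmetric absolutely continuous probability measure on $\Gamma\times\bR$ with generating support, and let $p$ be its image in $\Gamma$.

Suppose that $\phi$ is cohomologically non-trivial and $p$-integrable. By \cite{BH23}, every $\widetilde p$-stationary measure on $\Omega_{P(\phi)}$ then factors onto a non-trivial $(\Gamma,p)$-boundary, and the stationary measure is unique if $\phi$ is left-harmonic. The boundary is not identified there. Moreover, the twist by a left-harmonic quasimorphism is not guaranteed to be an approximate subgroup. The following theorem addresses both points.

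\begin{theorem}\label{ThmLattice}
Let $P$, $\widetilde p$ and $p$ be as above.
\begin{enumerate}[(i)]
\item For every cohomologically non-trivial quasimorphism $\phi_o$ there is $\phi_1\in[\phi_o]$ such that $P(\phi_1)$ is a uniform approximate lattice whose hull has exactly one $\widetilde p$-stationary probability measure. This measure is not invariant.
\item If $\Gamma$ is acylindrically hyperbolic, there is an open dense set $\cU\subset Q(\Gamma)$, independent of $P$ and $\widetilde p$, with the following property. If the class of $\phi$ lies in $\cU$ and $p$ has finite entropy, then every $\widetilde p$-stationary probability measure on $\Omega_{P(\phi)}$ defines a relatively measure-preserving extension of the Poisson boundary of $(\Gamma,p)$.
\end{enumerate}
\end{theorem}

\subsection{The core for an arbitrary random walk}
The group $\Gamma$ acts on $\mathscr F_o(\Gamma):=\{\phi\in\bR^\Gamma\mid\phi(e)=0\}$, with the product topology, by $(g.\phi)(x)=\phi(xg)-\phi(g)$. The orbit closure of $\phi$ is its \emph{hull} $\Delta_\phi$. Let $p$ be any probability measure on $\Gamma$ which is \emph{non-degenerate}, meaning that its support generates $\Gamma$ as a semigroup. For a quasimorphism $\phi$ put
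\begin{equation}\label{DefL}
\sL\phi(x):=\sum_{g\in\Gamma}p(g)\big(\phi(gx)-\phi(g)\big),\qquad \sA_N\phi:=\frac1N\sum_{n=1}^N\sL^n\phi .
\end{equation}
The bracket is bounded in $g$, so no integrability is needed.

\begin{definition}
Let $\cL_p(\phi_o):=\{\phi\in[\phi_o]\mid \sL\phi=\phi\}$. The \emph{left-$p$-harmonic core} of $\phi_o$ is $\cC_p(\phi_o):=\bigcap_{\phi\in\cL_p(\phi_o)}\Delta_\phi$.
\end{definition}

If $p$ is symmetric and $\phi_o$ is $p$-integrable, these are the spaces of \cite{BH23}; see Remark \ref{Agree}. Our first step removes both assumptions from the main theorem of that paper, \cite[Theorem 1.12]{BH23}.

\begin{theorem}\label{ThmCore}
Let $p$ be a non-degenerate probability measure on a countable group $\Gamma$ and let $\phi_o$ be a quasimorphism.
\begin{enumerate}[(i)]
\item There is exactly one $p$-stationary probability measure $\nu_{\phi_o}$ on $\cL_p(\phi_o)$. Its support is the compact set $\cC_p(\phi_o)$, on which $\Gamma$ acts minimally and strongly proximally.
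\item $(\cC_p(\phi_o),\nu_{\phi_o})$ is a $(\Gamma,p)$-boundary. It is trivial if and only if $\phi_o$ is cohomologically trivial.
\item The formula $\pi(\phi):=\lim_N\sA_N\phi$ defines a Borel $\Gamma$-map from an invariant Borel subset of $[\phi_o]$ to $\cC_p(\phi_o)$. Every $p$-stationary probability measure $\nu$ on $[\phi_o]$ gives full mass to this subset and satisfies $\pi_*\nu=\nu_{\phi_o}$.
\end{enumerate}
\end{theorem}

\subsection{Identifying the core}
Acylindrically hyperbolic groups \cite{Osin} include non-elementary hyperbolic and relatively hyperbolic groups, most mapping class groups, and $\mathrm{Out}(F_n)$ for $n\ge2$. For all of them $Q(\Gamma)$ is infinite-dimensional \cite{BF}.

\begin{theorem}[Generic cores are Poisson boundaries]\label{ThmMain}
Let $\Gamma$ be a countable acylindrically hyperbolic group. There is an open dense set $\cU\subset Q(\Gamma)$ such that the following hold for every quasimorphism $\phi_o$ with class in $\cU$ and every non-degenerate probability measure $p$ on $\Gamma$.
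\begin{enumerate}[(i)]
\item If $p$ has finite entropy, then $(\cC_p(\phi_o),\nu_{\phi_o})$ is the Poisson boundary of $(\Gamma,p)$.
\item If $p$ has finite entropy and $\nu$ is a $p$-stationary probability measure on $\Delta_{\phi_o}$, then $\pi$ makes $(\Delta_{\phi_o},\nu)$ a relatively measure-preserving extension of the Poisson boundary.
\item If $\Gamma$ is hyperbolic, then $(\cC_p(\phi_o),\nu_{\phi_o})$ is measurably isomorphic to the Gromov boundary with its hitting measure, whether or not $p$ has finite entropy.
\end{enumerate}
\end{theorem}

Note that one set $\cU$ serves all measures $p$. It is defined by an explicit inequality (Definition \ref{DefLocal}), and on a free group it contains every non-trivial linear combination of counting quasimorphisms. It cannot be replaced by $Q(\Gamma)\setminus\{0\}$, even for free groups (Example \ref{Examples}). The difference between (i) and (iii) should be compared with the infinite entropy walk on $F_2$ of Chawla and Frisch \cite{CF}, whose Poisson boundary is larger than $\partial F_2$.

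\begin{corollary}
Let $p$ be a non-degenerate measure of finite entropy on a countable acylindrically hyperbolic group. Then the hull of a single quasimorphism is a minimal, strongly proximal and uniquely stationary compact model of the Poisson boundary.
\end{corollary}

Indeed, one takes any point of a core as in Theorem \ref{ThmMain}. For uses of uniquely stationary models see \cite{HK}. Compact metrizable topological boundaries of these groups were constructed geometrically by Yang \cite{Yang}.

The Poisson boundary was identified with a Gromov boundary by Kaimanovich \cite{Kai} for hyperbolic groups and by Maher and Tiozzo \cite{MT} for acylindrical actions. Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} did so assuming only finite entropy, and we use their theorem. Our task is to recover the point of the Gromov boundary from the point of the core. We show that this is possible whenever the norm of the class can be decreased by subtracting a quasimorphism which is \emph{local} at one boundary point. To prove that this open condition is dense, we approximate an arbitrary class pointwise by local quasimorphisms of bounded defect. The approximation uses the projection distances of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. It is modelled on constructions of Rolli \cite{Rolli}, Hull and Osin \cite{HO} and Heuer \cite{Heuer}, who also obtain quasimorphisms by summing over the pieces of a decomposition.

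\subsection{Organization of the article}
Section \ref{SecPrelim} collects the facts about boundaries that we need. Section \ref{SecCross} introduces a norm on $Q(\Gamma)$ defined by cross ratios, and Section \ref{SecCore} proves Theorem \ref{ThmCore}. Section \ref{SecCrit} contains the criterion for recovering the Gromov boundary. Section \ref{SecDense} shows that the criterion holds on a dense set and deduces Theorem \ref{ThmMain}. Theorem \ref{ThmLattice} is proved in Section \ref{SecTwist}.

\section{Preliminaries on Poisson and Gromov boundaries}\label{SecPrelim}
In the rest of the article $\Gamma$ is a countable group and $p$ is a non-degenerate probability measure on it. We put $\check p(g):=p(g^{-1})$ and denote by $Z_n=\omega_1\cdots\omega_n$ the random walk with independent $p$-distributed increments. Stationary measures are always probability measures. They are quasi-invariant, so every null set is contained in an invariant null set, and we discard such sets freely. The following facts are classical; see e.g.\ \cite[Section 2]{BS}.

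\begin{lemma}\label{Poisson}
The Poisson boundary $(B,m)$ of $(\Gamma,p)$ is stationary and ergodic, and the walk has a limit $Z_\infty\in B$ of law $m$ with the following properties.
\begin{enumerate}[(i)]
\item The Poisson transform $\mathscr PF(g):=\int F(gb)\,dm(b)$ is an isometry from $L^\infty(B,m)$ onto the space of bounded functions $H$ with $H(g)=\sum_h p(h)H(gh)$. Moreover $\mathscr PF(Z_n)\to F(Z_\infty)$ almost surely.
\item $Z_n^{-1}Z_\infty$ has law $m$ and is independent of $Z_n$.
\item The stationary measures on a standard Borel $\Gamma$-space $S$ are exactly the measures $\nu=\int\nu_b\,dm(b)$, where $b\mapsto\nu_b\in\Prob(S)$ is measurable and equivariant.
\end{enumerate}
\end{lemma}

A \emph{$(\Gamma,p)$-boundary} is an equivariant quotient of $(B,m)$. An extension is \emph{relatively measure-preserving} if the disintegration over the base is equivariant.

\begin{setting}\label{Hyp}
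$\Gamma$ acts by isometries on a separable geodesic hyperbolic space $(X,d)$, and two of its elements are loxodromic with disjoint fixed point sets. We fix $o\in X$, put $\overline X:=X\cup\partial X$, and denote by $\Lambda\subset\partial X$ the limit set of $\Gamma o$.
\end{setting}

We extend the Gromov product to $\overline X$ and choose $\delta$ such that, for $u,v,z\in\overline X$ and $w\in X$,
\begin{equation}\label{Gromov}
(u|z)_w\ge\min\{(u|v)_w,(v|z)_w\}-\delta,\qquad (u|w)_o+(u|o)_w\ge d(o,w)-\delta .
\end{equation}
Moving the base point by a distance $t$ changes Gromov products by at most $t$. The sets $\{u\in\overline X\mid (u|\zeta)_o>r\}$ form a neighbourhood basis of $\zeta\in\partial X$.

A loxodromic element $f$ is \emph{WPD} if for every $r>0$ there is $n$ such that only finitely many elements of $\Gamma$ move both $o$ and $f^no$ by at most $r$. A countable group is acylindrically hyperbolic if and only if it has an action as in Setting \ref{Hyp} with a WPD element \cite{Osin}.

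\begin{theorem}\label{Hitting}
In Setting \ref{Hyp} the following hold.
\begin{enumerate}[(i)]
\item {\rm(\cite[Theorem 1.1]{MT})} There is an equivariant measurable map $\xi:B\to\partial X$ such that $Z_no\to\xi(Z_\infty)$ almost surely. The hitting measure $\mu_p:=\xi_*m$ has no atoms.
\item {\rm(\cite[Theorem 1.2]{CFFT})} If $\Gamma$ contains a WPD element and $p$ has finite entropy, then $\xi:(B,m)\to(\partial X,\mu_p)$ is an isomorphism.
\end{enumerate}
\end{theorem}

The support of $\mu_p$ is non-empty, closed and invariant, so it contains $\Lambda$. The same applies to $\mu_{\check p}$. Since $Z_n^{-1}$ has law $\check p^{*n}$, the law of $Z_n^{-1}o$ converges weakly to $\mu_{\check p}$.

\section{Cross ratios of quasimorphisms}\label{SecCross}
\subsection{The cross ratio norm}
For a quasimorphism $\phi$ and $x,x',y,y'\in\Gamma$ put
\[
\langle x,x';y,y'\rangle_\phi:=\phi(xy)-\phi(x'y)-\phi(xy')+\phi(x'y').
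\]

\begin{definition}
Let $C(\phi):=\sup|\langle x,x';y,y'\rangle_\phi|$ and $\|\phi\|:=\inf\{C(\chi)\mid\chi\in[\phi]\}$.
\end{definition}

Clearly $C(\phi)\le4D(\phi)$, and taking $x'=y'=e$ gives $D(\phi)\le C(\phi)$. Adding a homomorphism does not change $C$. Hence $\|\cdot\|$ is a norm on $Q(\Gamma)$ which is equivalent to the defect norm.

For $g,h\in\Gamma$ let $\phi_{g,h}(x):=\phi(gxh)-\phi(gh)$. Then
\begin{equation}\label{Translate}
\|\phi_{g,h}-\phi\|_\infty\le3D(\phi),\qquad \langle x,x';y,y'\rangle_{\phi_{g,h}}=\langle gx,gx';yh,y'h\rangle_\phi .
\end{equation}
Let $\mathscr K(\phi)\subset\mathscr F_o(\Gamma)$ be the closed convex hull of all $\phi_{g,h}$. It contains $\Delta_\phi$ and is invariant under the maps $\chi\mapsto\chi_{g,h}$. By \eqref{Translate},
\begin{equation}\label{KBounds}
\|\chi-\phi\|_\infty\le3D(\phi)\quad\text{and}\quad C(\chi)\le C(\phi)\qquad\text{for all }\chi\in\mathscr K(\phi).
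\end{equation}
In particular $\mathscr K(\phi)$ is compact and metrizable.

\subsection{Biharmonic representatives and their boundary values}
We have $\sL\phi=\sum_gp(g)\phi_{g,e}$, and we put $\sR\phi:=\sum_hp(h)\phi_{e,h}=\sum_hp(h)\,h.\phi$. These operators commute and preserve $\mathscr K(\phi)$, on which they are continuous by dominated convergence. Since $\sL$ also commutes with the action of $\Gamma$, we have $\Delta_\phi\subset\cL_p(\phi_o)$ for all $\phi\in\cL_p(\phi_o)$. We call $\psi$ \emph{biharmonic} if $\sL\psi=\sR\psi=\psi$.

\begin{remark}\label{Agree}
Let $p$ be symmetric and let $\phi$ be $p$-integrable with mean $\ell$, so that $\sL\phi=p*\phi-\ell$. If $p*\phi=\phi$, evaluation at $e$ gives $\ell=0$. If $\sL\phi=\phi$, then $\sum_gp^{*n}(g)\phi(g)=n\ell$. This sum is bounded because $|\phi(g)+\phi(g^{-1})|\le D(\phi)$, so again $\ell=0$. Thus $\sL\phi=\phi$ is equivalent to $p*\phi=\phi$.
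\end{remark}

For integrable quasimorphisms, biharmonic representatives and their boundary values go back to Burger and Monod \cite{BM} and to Bj\"orklund and Hartnick \cite{BH11}. We need the following version, in which $p_N:=\frac1N\sum_{n=1}^Np^{*n}$.

\begin{lemma}\label{Biharmonic}
Let $\phi$ be a quasimorphism.
\begin{enumerate}[(i)]
\item Every limit point of the sequence $\phi^{(N)}:=\sum_{g,h}p_N(g)p_N(h)\phi_{g,h}$ in $\mathscr K(\phi)$ is biharmonic.
\item If $\psi$ is a biharmonic quasimorphism, there is an equivariant measurable map $\beta:B\to\Delta_\psi$ such that $g.\psi=\int\beta(gb)\,dm(b)$ for all $g\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\phi^{(N)}=N^{-2}\sum_{i,j=1}^N\sL^i\sR^j\phi$. By telescoping and \eqref{KBounds}, each of $\sL$ and $\sR$ moves $\phi^{(N)}$ by at most $6D(\phi)/N$ in the supremum norm.

(ii) For each $x$ the function $g\mapsto(g.\psi)(x)$ is bounded, and $\sum_hp(h)\,gh.\psi=g.\sR\psi=g.\psi$. By Lemma \ref{Poisson}(i) it is the Poisson transform of a function $b\mapsto\beta(b)(x)$, and $Z_n.\psi\to\beta(Z_\infty)$ almost surely. Hence $\beta$ takes values in $\Delta_\psi$. The maps $b\mapsto\beta(gb)$ and $b\mapsto g.\beta(b)$ have the same Poisson transform $h\mapsto gh.\psi$, so they agree almost everywhere.
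\end{proof}

\section{Stationary measures on a class of quasimorphisms}\label{SecCore}
In this section we fix a quasimorphism $\phi_o$, a biharmonic $\psi\in[\phi_o]$, and a map $\beta:B\to\Delta_\psi$ as in Lemma \ref{Biharmonic}.

\subsection{An ergodic theorem}
We will derive all parts of Theorem \ref{ThmCore} from the following statement.

\begin{proposition}\label{Ergodic}
Let $b\mapsto\lambda_b\in\Prob([\phi_o])$ be measurable and equivariant. Then $\sA_N\phi\to\beta(b)$ for $m$-almost every $b$ and $\lambda_b$-almost every $\phi$. In particular, if the measures $\lambda_b$ are concentrated on $\cL_p(\phi_o)$, then $\lambda_b=\delta_{\beta(b)}$ almost everywhere.
\end{proposition}

As in \cite[Section 4]{BH23}, the proof writes a bounded difference of quasimorphisms as a coboundary.

\begin{proof}
The measure $\int\delta_b\otimes\lambda_b\,dm(b)$ on $B\times[\phi_o]$ is stationary. So is its image $\lambda$ under the equivariant map $(b,\phi)\mapsto\phi-\beta(b)$, which takes values in the space $[0]$ of bounded elements of $\mathscr F_o(\Gamma)$. Since $\sL\beta(b)=\beta(b)$, it suffices to show that $\sA_N\chi\to0$ for $\lambda$-almost every $\chi$.

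The function $\chi\mapsto\sup\chi-\inf\chi$ is $\Gamma$-invariant. Restricting to its sublevel sets, we may assume that it is essentially bounded. Then $u(\chi):=-\sup\chi$ lies in $L^\infty(\lambda)$, and
\[
\chi(x)=u(x.\chi)-u(\chi)\qquad(x\in\Gamma).
\]
With $Tv(\chi):=\sum_gp(g)v(g.\chi)$ this gives $\sL^n\chi(x)=T^nu(x.\chi)-T^nu(\chi)$.

The Markov operator $T$ preserves $\lambda$. By Hopf's ergodic theorem, $\frac1N\sum_{n=1}^NT^nu$ converges almost everywhere to a bounded function $u^*$ with $Tu^*=u^*$. Stationarity yields
\[
\sum_gp(g)\int|u^*(g.\chi)-u^*(\chi)|^2\,d\lambda(\chi)=2\int\big((u^*)^2-u^*\,Tu^*\big)\,d\lambda=0 .
\]
Thus $u^*$ is invariant under $\supp p$, and hence under $\Gamma$. We conclude that $\sA_N\chi(x)\to u^*(x.\chi)-u^*(\chi)=0$ for almost every $\chi$ and all $x$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmCore}}
Put $\nu_{\phi_o}:=\beta_*m$. By Lemma \ref{Poisson}(iii) and Proposition \ref{Ergodic}, this is the only stationary measure on $\cL_p(\phi_o)$. Let $S\subset\Delta_\psi$ be its support. For $\phi\in\cL_p(\phi_o)$ the compact set $\Delta_\phi\subset\cL_p(\phi_o)$ carries a stationary measure, so $S\subset\Delta_\phi$. If $\phi\in S$ then equality holds, because $S$ is closed and invariant. Hence $S=\cC_p(\phi_o)$, and $S$ is minimal.

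Strong proximality now follows by a standard argument. Let $\eta\in\Prob(S)$ and let $M=\int M_b\,dm(b)$ be a stationary measure on the compact set $\overline{\Gamma\eta}\subset\Prob(S)$. By Proposition \ref{Ergodic} the barycentre of $M_b$ is $\delta_{\beta(b)}$. This is an extreme point of $\Prob(S)$, so $M_b$ is concentrated on it, and $\overline{\Gamma\eta}$ contains a point mass. This proves (i).

The core is a boundary by the definition of $\nu_{\phi_o}$. By (i) it is trivial if and only if $\cL_p(\phi_o)$ contains a $\Gamma$-fixed point. The fixed points in $\mathscr F_o(\Gamma)$ are the homomorphisms, and these are fixed by $\sL$. This proves (ii).

The set of $\phi\in[\phi_o]$ for which $\sA_N\phi$ converges to a point of $S$ is Borel and invariant, and $\pi$ is Borel and equivariant on it. If $\nu=\int\nu_b\,dm(b)$ is stationary, Proposition \ref{Ergodic} shows that this set is $\nu$-conull and that
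\begin{equation}\label{Fibre}
\pi_*\nu_b=\delta_{\beta(b)}\qquad\text{for almost every }b.
\end{equation}
Integrating over $b$ gives (iii).\qed

\subsection{Consequences for the norm}
The next corollary shows that $C(\psi)$ does not depend on $p$, although $\psi$ may. This is why a single set $\cU$ will work for all random walks.

\begin{corollary}\label{Norm}
Let $\phi$ be a quasimorphism.
\begin{enumerate}[(i)]
\item $[\phi]$ contains a unique biharmonic element $\psi_\phi$. Both $\psi_\phi$ and its boundary map $\beta_\phi$ depend linearly on $\phi$, and $\psi_\phi=\lim_N\phi^{(N)}$.
\item $C(\psi_\phi)=\|\phi\|$.
\item If $\phi_n\to\phi$ pointwise and $\sup_nD(\phi_n)<\infty$, then $\|\phi\|\le\liminf_n\|\phi_n\|$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $\psi,\psi'\in[\phi]$ be biharmonic, with boundary maps $\beta,\beta'$. Proposition \ref{Ergodic} with $\lambda_b=\delta_{\beta'(b)}$ gives $\beta'=\beta$, and integration gives $\psi'=\psi$. The remaining claims follow from uniqueness and Lemma \ref{Biharmonic}.

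(ii) For every $\chi\in[\phi]$ we have $\psi_\phi=\psi_\chi\in\mathscr K(\chi)$, so $C(\psi_\phi)\le C(\chi)$ by \eqref{KBounds}.

(iii) Pass to a subsequence which realizes the lower limit. Since $\|\psi_{\phi_n}-\phi_n\|_\infty\le3D(\phi_n)$, a further subsequence of $(\psi_{\phi_n})$ converges pointwise to some $\chi\in[\phi]$. Then $\|\phi\|\le C(\chi)\le\liminf C(\psi_{\phi_n})$, and (ii) applies.
\end{proof}

\section{Cores which cover a Gromov boundary}\label{SecCrit}
\subsection{Local quasimorphisms}
In this section we work in Setting \ref{Hyp}; no WPD element is needed. Neighbourhoods are taken in $\overline X$.

\begin{definition}\label{DefLocal}
A quasimorphism $\rho$ is \emph{local at} $\zeta\in\Lambda$ if for every $\eps>0$ and every neighbourhood $O$ of $\zeta$ there is a neighbourhood $O'$ of $\zeta$ such that
\[
|\langle x,x';y,y'\rangle_\rho|\le\eps\qquad\text{whenever }x^{-1}o,\ x'^{-1}o\notin O\text{ and }yo,\ y'o\in O'.
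\]
We denote by $\cU_X\subset Q(\Gamma)$ the set of classes of those $\phi$ which satisfy
\[
\|\phi-\rho\|<\|\phi\|
\]
for some quasimorphism $\rho$ that is local at some point of $\Lambda$.
\end{definition}

The set $\cU_X$ is a union of open sets, and it does not depend on $p$. It contains every non-zero class with a representative that is local at some point.

\begin{theorem}\label{Criterion}
If the class of $\phi$ lies in $\cU_X$, then there is a measurable map $\Xi:\cC_p(\phi)\to\partial X$ such that $\xi=\Xi\circ\beta_\phi$ almost everywhere.
\end{theorem}

\subsection{Recovering the limit point}
To recover $\xi$ from a boundary, it is enough to find one event in that boundary which keeps $\xi$ away from some limit point.

\begin{lemma}\label{Recover}
Let $\beta:B\to S$ be an equivariant measurable map to a standard Borel $\Gamma$-space, and let $A=\beta^{-1}(S_o)$ for a Borel set $S_o\subset S$. Suppose that $m(A)>0$ and that some $\zeta\in\Lambda$ has a neighbourhood $O$ with $\xi(b)\notin O$ for almost every $b\in A$. Then $\xi$ agrees almost everywhere with a measurable function of $\beta$.
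\end{lemma}

\begin{proof}
After discarding an invariant null set, $\xi$ and $\beta$ are equivariant everywhere and $\xi(A)\cap O=\emptyset$. For $g\in\Gamma$ put
\[
s(g):=\inf_{\eta,\eta'\in\xi(A)}(g\eta|g\eta')_o=\inf_{\eta,\eta'\in\xi(A)}(\eta|\eta')_{g^{-1}o},
\]
and let
\[
B_o:=\bigcap_{k\ge1}\ \bigcup_{s(g)\ge k}gA .
\]
Since $s(hg)\ge s(g)-d(o,ho)$, the set $B_o$ is invariant. We claim that it is conull.

Choose $r$ with $(\eta|\zeta)_o\le r$ for all $\eta\notin O$, and an open neighbourhood $O'$ of $\zeta$ on which $(\,\cdot\,|\zeta)_o>r+\delta$. Let $z\in O'\cap X$ and $\eta,\eta'\in\xi(A)$. From \eqref{Gromov} we obtain in turn
\[
(\eta|z)_o\le r+\delta,\qquad(\eta|o)_z\ge d(o,z)-r-2\delta,\qquad(\eta|\eta')_z\ge d(o,z)-r-3\delta .
\]
Therefore
\begin{equation}\label{Small}
s(g)\ge d(o,go)-r-3\delta\qquad\text{whenever }g^{-1}o\in O'.
\end{equation}
Consider the events $\{Z_n^{-1}o\in O'\text{ and }Z_\infty\in Z_nA\}$. By Lemma \ref{Poisson}(ii), the lower limit of their probabilities is at least $\mu_{\check p}(O')\,m(A)>0$. So with positive probability infinitely many of them occur. Since $d(o,Z_no)\to\infty$ almost surely, \eqref{Small} gives $m(B_o)>0$. The claim follows by ergodicity.

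Enumerate $\Gamma$ and fix $\eta_o\in\xi(A)$. For $b\in B_o$ let $g_k(b)$ be the first $g$ with $s(g)\ge k$ and $\beta(b)\in gS_o$. This is a Borel function of $\beta(b)$. As $b\in g_k(b)A$, we have $(\xi(b)\,|\,g_k(b)\eta_o)_o\ge k$. Hence $\xi(b)=\lim_kg_k(b)\eta_o$.
\end{proof}

\subsection{Proof of Theorem \ref{Criterion}}
Choose $\rho$, local at $\zeta\in\Lambda$, and $\eps>0$ with $\|\phi\|>\|\phi-\rho\|+4\eps$. By Corollary \ref{Norm}(ii) we can fix $x,x'\in\Gamma$ such that
\begin{equation}\label{NearExtremal}
\sup_{y,y'}|\langle x,x';y,y'\rangle_{\psi_\phi}|>\|\phi-\rho\|+4\eps .
\end{equation}
For any quasimorphism $\chi$ put $F_\chi(b):=\beta_\chi(b)(x)-\beta_\chi(b)(x')$. This bounded function depends linearly on $\chi$. By Lemma \ref{Biharmonic}(ii) its Poisson transform is $y\mapsto\psi_\chi(xy)-\psi_\chi(x'y)$, so
\begin{equation}\label{PoissonCross}
\mathscr PF_\chi(y)-\mathscr PF_\chi(y')=\langle x,x';y,y'\rangle_{\psi_\chi}.
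\end{equation}
Let $y$ and $y'$ run along two independent random walks. Lemma \ref{Poisson}(i) and Corollary \ref{Norm}(ii) give
\begin{equation}\label{OscGlobal}
|F_\chi(b)-F_\chi(b')|\le\|\chi\|\qquad\text{for almost all }(b,b').
\end{equation}

Next we show that $F_\rho$ is nearly constant where $\xi$ is close to $\zeta$. Since $\mu_{\check p}$ has no atoms, $\zeta$ has a closed neighbourhood $O$ with
\[
C(\rho)\big(\mu_{\check p}(xO)+\mu_{\check p}(x'O)\big)\le\eps .
\]
Let $O'$ be an open neighbourhood of $\zeta$ given by Definition \ref{DefLocal} for $\eps$ and $O$. By Corollary \ref{Norm}(i) and \eqref{Translate},
\[
\langle x,x';y,y'\rangle_{\psi_\rho}=\lim_N\sum_{g,h}p_N(g)p_N(h)\,\langle gx,gx';yh,y'h\rangle_\rho .
\]
Each cross ratio on the right has modulus at most $C(\rho)$. It has modulus at most $\eps$ if $g^{-1}o\notin xO\cup x'O$ and $ho\in y^{-1}O'\cap y'^{-1}O'$. Under $p_N$, the laws of $g^{-1}o$ and $ho$ converge weakly to $\mu_{\check p}$ and $\mu_p$. Since $O$ is closed and $O'$ is open, it follows that
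\[
|\mathscr PF_\rho(y)-\mathscr PF_\rho(y')|\le2\eps+C(\rho)\big(2-\mu_p(y^{-1}O')-\mu_p(y'^{-1}O')\big).
\]
The function $y\mapsto\mu_p(y^{-1}O')$ is the Poisson transform of the indicator of $B':=\xi^{-1}(O')$. Passing again to the limit along two independent walks, we get $|F_\rho(b)-F_\rho(b')|\le2\eps$ for almost all $(b,b')\in B'\times B'$. Together with \eqref{OscGlobal} for $\chi=\phi-\rho$ this yields
\begin{equation}\label{OscLocal}
|F_\phi(b)-F_\phi(b')|\le\|\phi-\rho\|+2\eps\qquad\text{for almost all }(b,b')\in B'\times B'.
\end{equation}

Let $M_+$ and $M_-$ be the essential supremum and infimum of $F_\phi$ on $B$. By \eqref{NearExtremal} and \eqref{PoissonCross} we have $M_+-M_->\|\phi-\rho\|+4\eps$. The sets $\{F_\phi>M_+-\eps\}$ and $\{F_\phi<M_-+\eps\}$ have positive measure, and they are preimages of Borel sets under $\beta_\phi$. By \eqref{OscLocal}, at least one of them meets $B'$ in a null set. Lemma \ref{Recover}, applied to that set and to $O'$, completes the proof.\qed

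\section{Approximation by local quasimorphisms}\label{SecDense}
In this section we work in Setting \ref{Hyp} and assume that $\Gamma$ contains a WPD element $f$.

\begin{theorem}\label{Approx}
Every quasimorphism is at bounded distance from a quasimorphism $\phi$ which is a pointwise limit of quasimorphisms $\rho_K$, as $K\to\infty$, such that $D(\rho_K)\le8D(\phi)$ and each $\rho_K$ is local at some point of $\Lambda$.
\end{theorem}

We obtain $\rho_K(g)$ by cutting $g$ wherever it travels further than $K$ along a translate of the axis of $f$, and summing $\phi$ over the pieces.

\subsection{Projection distances}
Let $f^\pm\in\partial X$ be the fixed points of $f$ and let $E$ be the stabilizer of $\{f^+,f^-\}$. It contains $\langle f\rangle$ with finite index \cite[Lemma 6.5]{DGO}. For a coset $Y\in\Gamma/E$ and $z\in X$, let $\pr_Y(z)$ be the set of points of $Yo$ nearest to $z$.

\begin{lemma}[\cite{BBF,DGO,BBFS}]\label{Axioms}
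There are $\theta>0$ and a $\Gamma$-invariant family of numbers $d_Y(U,V)\in[0,\infty)$, defined for $U,V,Y\in\Gamma/E$ with $U,V\ne Y$, such that each $d_Y$ is symmetric and satisfies the triangle inequality, and the following hold.
\begin{itemize}
\item[(A1)] $d_Y(U,U)\le\theta$, and for given $U,V$ only finitely many $Y$ have $d_Y(U,V)>\theta$.
\item[(A2)] If $d_Y(U,V)>\theta$, then $d_V(U,W)=d_V(Y,W)$ for all $W\ne V$.
\item[(A3)] $\diam\pr_Y(Uo)\le\theta$ and $|d_Y(U,V)-\diam(\pr_Y(Uo)\cup\pr_Y(Vo))|\le\theta$.
\item[(A4)] If $z,z'\in X$ and $\diam(\pr_Y(z)\cup\pr_Y(z'))>\theta$, then every geodesic from $z$ to $z'$ passes within distance $\theta$ of $\pr_Y(z')$.
\end{itemize}
\end{lemma}

Indeed, the translates of the quasi-axis of a WPD element satisfy the projection axioms of \cite{BBF}; see \cite[Section 2]{BBF} or the proofs of \cite[Theorems 4.42 and 6.8]{DGO}. Then \cite[Theorem 4.1]{BBFS} modifies the projection distances equivariantly, by a bounded amount, so that (A1)--(A3) hold. Property (A4) holds for uniformly quasiconvex subsets of a hyperbolic space after enlarging $\theta$, and enlarging $\theta$ preserves (A1)--(A3). It is essential for us that (A2) is an exact equality.

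Fix $K>2\theta$ and put $I(U,V):=\{Y\ne U,V\mid d_Y(U,V)>K\}$. The next lemma restates \cite[Proposition 2.3, Corollary 2.5 and Lemma 3.6]{BBFS}; we include the short proof.

\begin{lemma}\label{Intervals}
Let $U,V,W\in\Gamma/E$.
\begin{enumerate}[(i)]
\item $I(U,V)$ has a unique enumeration $Y_1,\dots,Y_n$ such that, with $Y_0=U$ and $Y_{n+1}=V$, we have $I(Y_i,Y_j)=\{Y_{i+1},\dots,Y_{j-1}\}$ for all $i<j$.
\item If $W\notin I(U,V)$, then at most two elements of $I(U,V)$ lie outside $I(U,W)\cup I(W,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first show that for $Y\in I(U,V)$,
\begin{equation}\label{Split}
I(U,V)=I(U,Y)\sqcup\{Y\}\sqcup I(Y,V).
\end{equation}
By (A2) and (A1), $V\notin I(U,Y)$ and $U\notin I(Y,V)$. Let $Y'\notin\{U,V,Y\}$. One of $d_Y(U,Y')$ and $d_Y(V,Y')$ exceeds $\theta$, and by symmetry we may assume it is the second. Then (A2) gives $d_{Y'}(U,V)=d_{Y'}(U,Y)$ and $d_{Y'}(Y,V)\le\theta$. This proves \eqref{Split}.

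Now we use induction on $|I(U,V)|$. Pick $Y\in I(U,V)$ and concatenate the enumerations of the three sets in \eqref{Split}. If $Y_i$ precedes $Y$ and $Y_j$ follows it, then $d_Y(Y_i,Y_j)=d_Y(U,V)>K$ by (A2). So \eqref{Split} applies to $I(Y_i,Y_j)$ and gives the required description. The enumeration is unique because $|I(U,Y_i)|=i-1$.

(ii) Let $Y',Y,Y''$ be three elements of $I(U,V)$, in this order. By symmetry we may assume $d_Y(U,W)>\theta$. Since $d_{Y'}(U,Y)>K$, (A2) gives $d_Y(Y',W)=d_Y(U,W)>\theta$. A second application gives $d_{Y'}(U,W)=d_{Y'}(U,Y)>K$, so $Y'\in I(U,W)$.
\end{proof}

\subsection{Cutting a quasimorphism}
\begin{construction}\label{Cut}
Let $\phi_o$ be a quasimorphism. The amenable group $E\times E$ acts affinely and continuously on $\mathscr K(\phi_o)$ by $(a,a')\chi=\chi_{a^{-1},a'}$, so it has a fixed point $\chi$. Put $\phi(x):=\frac12(\chi(x)-\chi(x^{-1}))$. Then $\phi\in[\phi_o]$ and
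\begin{equation}\label{Adapted}
\phi(x^{-1})=-\phi(x),\qquad\phi(ax)=\phi(xa)=\phi(x)+\phi(a)\qquad(x\in\Gamma,\ a\in E).
\end{equation}
Given $g,g'\in\Gamma$, enumerate $I(gE,g'E)$ as $g_1E,\dots,g_nE$ according to Lemma \ref{Intervals}(i). Set $g_0:=g$, $g_{n+1}:=g'$ and
\[
\Phi(g,g'):=\sum_{i=0}^n\phi(g_i^{-1}g_{i+1}).
\]
By \eqref{Adapted} this does not depend on the choice of the representatives $g_1,\dots,g_n$. It is invariant under left translation, so $\Phi(g,g')=\rho_K(g^{-1}g')$ for a function $\rho_K\in\mathscr F_o(\Gamma)$.
\end{construction}

Lemma \ref{Intervals}(i) and \eqref{Adapted} show that $\Phi(g',g)=-\Phi(g,g')$ and
\begin{equation}\label{Additive}
\Phi(g,g')=\Phi(g,k)+\Phi(k,g')\qquad\text{whenever }kE\in I(gE,g'E).
\end{equation}

\begin{lemma}\label{CutDefect}
We have $D(\rho_K)\le8D(\phi)$, and $\rho_K\to\phi$ pointwise as $K\to\infty$.
\end{lemma}

\begin{proof}
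For fixed $g$ and large $K$ the set $I(E,gE)$ is empty by (A1), and then $\rho_K(g)=\phi(g)$.

To bound the defect, we show that $\tau(u,v,w):=\Phi(u,v)+\Phi(v,w)+\Phi(w,u)$ satisfies $|\tau|\le8D(\phi)$ for all $u,v,w\in\Gamma$. We use induction on the sum of the sizes of the three sets $I(uE,vE)$, $I(vE,wE)$ and $I(wE,uE)$.

Suppose two of these sets meet, say $kE\in I(uE,vE)\cap I(wE,uE)$. Then $\tau(u,v,w)=\tau(k,v,w)$ by \eqref{Additive}, and the sum of the sizes has decreased. If one of the three cosets lies in the set defined by the other two, then $\tau=0$ by \eqref{Additive}. In the remaining case each set has at most two elements, by Lemma \ref{Intervals}(ii). Then $\tau$ is the sum of the values of $\phi$ on at most nine group elements whose product is $e$. Hence $|\tau|\le8D(\phi)$.
\end{proof}

The following lemma completes the proof of Theorem \ref{Approx}.

\begin{lemma}\label{CutLocal}
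For each $K>2\theta$, the quasimorphism $\rho_K$ is local at some point of $\Lambda$.
\end{lemma}

\begin{proof}
As $\Gamma$ has no finite orbit in $\partial X$, there is $s\in\Gamma$ with $sf^+\notin\{f^+,f^-\}$. Consider $h=f^Ms$ as $M\to\infty$. We have $d(o,ho)\to\infty$, while $(h^{-1}o|ho)_o$ stays bounded because $s^{-1}f^-\ne f^+$. So $h$ is loxodromic for large $M$. Moreover $h^{-1}E=s^{-1}E$ and $\pr_E(hEo)=f^M\pr_E(sEo)$. By (A3) we can therefore fix $M$ such that $h$ is loxodromic and
\[
d_E(h^{-1}E,hE)>K+8\theta .
\]
Let $\zeta:=\lim_jh^jo$ and $Y_j:=h^jE$. Induction with (A2), as in \cite[Lemma 2.4]{BBFS}, shows that the $Y_j$ are distinct and that
\begin{equation}\label{Chain}
d_{Y_j}(Y_i,Y_k)>K+8\theta\qquad(i<j<k).
\end{equation}
For $0<j<k$, (A2) and (A1) then give $d_{Y_j}(Y_0,Y_{j-1})\le\theta$ and $d_{Y_j}(Y_{j+1},Y_k)\le\theta$. Also $\pr_{Y_j}(Y_{j\pm1}o)=h^j\pr_E(h^{\pm1}Eo)$. By (A3) there is thus $r>0$, independent of $j$ and $k$, such that $\pr_{Y_j}(o)$ and $\pr_{Y_j}(h^ko)$ lie in the ball of radius $r$ about $h^jo$. Let $N_j$ be the closed ball of radius $r+\theta$ about $h^jo$.

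Suppose that $i\in\{0,k\}$ and that a geodesic from $go$ to $h^io$ avoids $N_j$. We claim that
\begin{equation}\label{Avoid}
gE\ne Y_j\qquad\text{and}\qquad d_{Y_j}(gE,Y_i)\le4\theta .
\end{equation}
By (A4), $\diam(\pr_{Y_j}(go)\cup\pr_{Y_j}(h^io))\le\theta$. If $gE=Y_j$, then $go$ would be its own projection and would lie in $N_j$, which is excluded. The inequality in \eqref{Avoid} now follows from (A3).

Let $O$ be a neighbourhood of $\zeta$. If a geodesic from $o$ to $z\in X$ meets $N_j$, then $(z|h^jo)_o\ge d(o,h^jo)-r-\theta$. We fix $j>0$ so large that this forces $z\in O$. A geodesic from $z$ to $z'$ stays at distance at least $(z|z')_o$ from $o$. Hence $\zeta$ has a neighbourhood $O'$ such that all geodesics between points of $O'\cap X$ avoid $N_j$. Fix $k>j$ with $h^ko\in O'$.

Now let $x^{-1}o\notin O$ and $yo\in O'$. We apply \eqref{Avoid} with $(g,i)=(x^{-1},0)$ and with $(g,i)=(y,k)$. By \eqref{Chain} and the triangle inequality, $Y_j\in I(x^{-1}E,yE)$. So \eqref{Additive} gives
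\[
\rho_K(xy)=\rho_K(xh^j)+\rho_K(h^{-j}y).
\]
The right-hand side is a function of $x$ plus a function of $y$. All cross ratios in Definition \ref{DefLocal} therefore vanish.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
\begin{proposition}\label{Dense}
The set $\cU_X$ is dense in $Q(\Gamma)$.
\end{proposition}

\begin{proof}
Since $Q(\Gamma)\ne0$ by \cite{BF,Osin}, it suffices to approximate a non-zero class. Represent it by $\phi$ as in Theorem \ref{Approx}, fix $t>0$, and put $\chi_K:=\phi+t\rho_K$. These quasimorphisms have uniformly bounded defect and converge pointwise to $(1+t)\phi$. By Corollary \ref{Norm}(iii), $\liminf_K\|\chi_K\|\ge(1+t)\|\phi\|$. For large $K$ we thus have
\[
\|\chi_K-t\rho_K\|=\|\phi\|<\|\chi_K\|,
\]
so the class of $\chi_K$ lies in $\cU_X$. On the other hand $\|\chi_K-\phi\|\le tC(\rho_K)\le32\,tD(\phi)$, and $t$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
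Choose an action as in Setting \ref{Hyp} with a WPD element. If $\Gamma$ is hyperbolic, take the action on a locally finite Cayley graph. The set $\cU:=\cU_X$ is open, and it is dense by Proposition \ref{Dense}. Let the class of $\phi_o$ lie in $\cU$ and write $\beta=\beta_{\phi_o}$. By Theorem \ref{Criterion} we have $\xi=\Xi\circ\beta$.

(i) By Theorem \ref{Hitting}(ii), $\xi$ is injective on a conull set. Hence so is $\beta$, which is therefore an isomorphism from $(B,m)$ onto $(\cC_p(\phi_o),\nu_{\phi_o})$.

(ii) Identify the core with $B$ by means of $\beta$. By \eqref{Fibre}, the measure $\nu_b$ is concentrated on the fibre of $\pi$ over $b$. So the equivariant family $(\nu_b)$ is the disintegration of $\nu$ over $\pi$.

(iii) The action of $\Gamma$ on $(\partial\Gamma,\mu_p)$ is amenable \cite{Adams}, so there is an equivariant measurable map $\partial\Gamma\to\Prob(\cC_p(\phi_o))$. By Proposition \ref{Ergodic}, its composition with $\xi$ is $b\mapsto\delta_{\beta(b)}$. Thus $\beta$ is also a function of $\xi$, and $\Xi$ is an isomorphism.
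\end{proof}

\begin{example}\label{Examples}
Let $\Gamma=F_n$, $n\ge2$, act on its Cayley tree $X$.
\begin{enumerate}[(1)]
\item The counting quasimorphism $\rho_w$ of Brooks \cite{Brooks} assigns to a reduced word the number of occurrences of $w$ minus the number of occurrences of $w^{-1}$. If the segments $[x^{-1},x'^{-1}]$ and $[y,y']$ are at distance at least $|w|$, then all occurrences cancel in $\langle x,x';y,y'\rangle_{\rho_w}$. So linear combinations of counting quasimorphisms are local at every point. Each cohomologically non-trivial one has core isomorphic to $(\partial F_n,\mu_p)$, for every non-degenerate $p$.
\item Let $\phi$ be the pullback of a cohomologically non-trivial quasimorphism under a surjection $F_3\to F_2$. Its class is non-zero. The kernel of the surjection acts trivially on $\mathscr K(\phi)\supset\cC_p(\phi)$, but not on $(\partial F_3,\mu_p)$. Hence $\cC_p(\phi)$ is not the Poisson boundary for any $p$.
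\end{enumerate}
\end{example}

\section{Uniquely stationary hulls of twisted sets}\label{SecTwist}
\subsection{Rounding the biharmonic representative}
In this section $\Gamma$ is again an arbitrary countable group. Let $\phi_o$ be cohomologically non-trivial, and write $\psi=\psi_{\phi_o}$ and $\beta=\beta_{\phi_o}$. For $a>0$ let $r_a(t):=a\lfloor t/a+1/2\rfloor$ and $\phi_a:=r_a\circ\psi\in[\phi_o]$.

\begin{theorem}\label{Rounding}
For all but countably many $a>0$, the hull $\Delta_{\phi_a}$ carries exactly one $p$-stationary measure.
\end{theorem}

The proof adapts Furstenberg's argument for unique ergodicity of circle extensions \cite{Fur}. Let $\Sigma$ be the set of $s\in\bR$ for which there is a measurable function $F$ on $B$ with $|F|=1$ and
\begin{equation}\label{Eigen}
F(gb)=e^{is\beta(b)(g)}F(b)\qquad\text{for all $g\in\Gamma$ and almost all $b$}.
\end{equation}

\begin{lemma}\label{Discrete}
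$\Sigma$ is a discrete subgroup of $\bR$.
\end{lemma}

\begin{proof}
It is clearly a subgroup. Suppose that $F$ solves \eqref{Eigen} with $0<|s|\,\|\phi_o\|<2\pi$, and put $G(b,b'):=F(b)\overline{F(b')}$. By Lemma \ref{Poisson}(i),
\[
\iint\sum_gp^{*n}(g)|G(gb,gb')-1|^2\,dm(b)\,dm(b')=2-2\sum_gp^{*n}(g)|\mathscr PF(g)|^2\longrightarrow0 .
\]
Along a subsequence the integrand tends to $0$ almost everywhere. By quasi-invariance, for almost every $(b,b')$ it tends to $0$ at $(xb,xb')$ for all $x\in\Gamma$. Fix such a pair and put $\chi:=\beta(b)-\beta(b')$. Then
\[
G(gxb,gxb')=e^{is\chi(gx)}G(b,b').
\]
So for each $x$, if $g$ has law $p^{*n}$, then $e^{is\chi(gx)}\to\overline{G(b,b')}$ in probability along the subsequence.

Since $\beta(b),\beta(b')\in\Delta_\psi$, we have $\sup\chi-\inf\chi\le C(\psi)=\|\phi_o\|$. Hence $t\mapsto e^{ist}$ is injective on $[\inf\chi,\sup\chi]$, and $\chi(gx)$ converges in probability to a constant which does not depend on $x$. Along the subsequence we obtain
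\[
\chi(x)=\sL^n\chi(x)=\sum_gp^{*n}(g)\big(\chi(gx)-\chi(g)\big)\longrightarrow0 .
\]
Thus $\beta$ is essentially constant, which contradicts Theorem \ref{ThmCore}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rounding}]
By Lemma \ref{Discrete}, $(2\pi/a)\bZ\cap\Sigma=\{0\}$ for all but countably many $a$. Fix such an $a$, and let $\Gamma$ act on $S:=\Delta_\psi\times\bR/a\bZ$ by $g(\chi,t)=(g.\chi,t+\chi(g))$.

Let $\lambda=\int\lambda_b\,dm(b)$ be a stationary measure on $S$. By Proposition \ref{Ergodic}, $\lambda_b=\delta_{\beta(b)}\otimes\sigma_b$ for probability measures $\sigma_b$ on $\bR/a\bZ$. For non-zero $s\in(2\pi/a)\bZ$, the function $F(b):=\int e^{ist}\,d\sigma_b(t)$ satisfies \eqref{Eigen}. Its modulus is constant by ergodicity, and it must vanish since $s\notin\Sigma$. So $\sigma_b$ is the Haar measure $\sigma$, and $\nu_{\phi_o}\otimes\sigma$ is the only stationary measure on $S$.

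Define $q:S\to\mathscr F_o(\Gamma)$ by $q(\chi,t)(x):=r_a(t+\chi(x))-r_a(t)$. This map is well defined, Borel and equivariant, and $q(\psi,0)=\phi_a$. It is continuous at $(\chi,t)$ if $t+\chi(x)\notin\frac a2+a\bZ$ for all $x$, hence $\nu_{\phi_o}\otimes\sigma$-almost everywhere.

Let $S'$ be the orbit closure of $((\psi,0),\phi_a)$ in $S\times\Delta_{\phi_a}$. It projects onto $\Delta_{\phi_a}$, so by the Markov--Kakutani theorem any stationary measure $\nu$ on $\Delta_{\phi_a}$ lifts to a stationary measure on $S'$. The image of this lift in $S$ is $\nu_{\phi_o}\otimes\sigma$. Since $S'$ lies in the closure of the graph of $q$, and $q$ is continuous almost everywhere, the lift is concentrated on that graph. Therefore $\nu=q_*(\nu_{\phi_o}\otimes\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmLattice}}
Let $\vartheta$ be the invariant probability measure on $\Omega_P$. We use three results of \cite{BH23}, none of which involves an integrability assumption.
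\begin{enumerate}[(a)]
\item If $\phi$ is antisymmetric and $\phi(gh)-\phi(g)-\phi(h)$ takes finitely many values, then $P(\phi)$ is a uniform approximate lattice \cite[Proposition 7.1 and Remark 7.2]{BH23}.
\item $\Omega_{P(\phi)}$ is equivariantly homeomorphic to $\Delta_\phi\times\Omega_P$ with the action $(g,t)(\chi,\omega)=(g.\chi,(t+\chi(g)).\omega)$ \cite[Proposition 1.9]{BH23}. The $\widetilde p$-stationary measures on this space are the products $\nu\otimes\vartheta$, where $\nu$ is $p$-stationary \cite[Lemma 7.12]{BH23}.
\item If $\phi$ is cohomologically non-trivial, then $\Omega_{P(\phi)}$ has no invariant probability measure \cite[Proposition 1.2]{BH23}.
\end{enumerate}

(i) Since $p$ is symmetric, $x\mapsto-\psi(x^{-1})$ is a biharmonic element of $[\phi_o]$. By Corollary \ref{Norm}(i) it equals $\psi$. Choose $a$ as in Theorem \ref{Rounding} such that, in addition, the countable set $\psi(\Gamma)$ misses $\frac a2+a\bZ$. Then $\phi_a$ is antisymmetric and takes values in $a\bZ$, so $P(\phi_a)$ is a uniform approximate lattice by (a). Its hull has a unique stationary measure by Theorem \ref{Rounding} and (b). This measure is not invariant by (c).

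(ii) Take $\cU$ from Theorem \ref{ThmMain}. By (b), a stationary measure on $\Omega_{P(\phi)}$ has the form $\nu\otimes\vartheta$. By Theorem \ref{ThmMain}, the map $(\chi,\omega)\mapsto\pi(\chi)$ is a factor map onto the Poisson boundary of $(\Gamma,p)$, on which we let $\bR$ act trivially. Its fibre measures are $\nu_b\otimes\vartheta$. They form an equivariant family because $(\nu_b)$ is equivariant and $\vartheta$ is $\bR$-invariant.\qed

\begin{thebibliography}{99}
\bibitem{Adams} S. Adams, \emph{Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups}, Topology 33 (1994).
\bibitem{BS} U. Bader and Y. Shalom, \emph{Factor and normal subgroup theorems for lattices in products of groups}, Invent. Math. 163 (2006).
\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).
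\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. 65 (2019); arXiv:1711.08722.
\bibitem{BF} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).
\bibitem{BH11} M. Bj\"orklund and T. Hartnick, \emph{Biharmonic functions on groups and limit theorems for quasimorphisms along random walks}, Geom. Topol. 15 (2011).
\bibitem{BH23} M. Bj\"orklund and T. Hartnick, \emph{Dynamics on spaces of quasimorphisms and applications to approximate lattice theory}, arXiv:2312.14100.
\bibitem{Brooks} R. Brooks, \emph{Some remarks on bounded cohomology}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97 (1981).
\bibitem{BM} M. Burger and N. Monod, \emph{Bounded cohomology of lattices in higher rank Lie groups}, J. Eur. Math. Soc. 1 (1999).
\bibitem{CFFT} K. Chawla, B. Forghani, J. Frisch and G. Tiozzo, \emph{The Poisson boundary of hyperbolic groups without moment conditions}, arXiv:2209.02114.
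\bibitem{CF} K. Chawla and J. Frisch, \emph{Non-realizability of the Poisson boundary}, arXiv:2506.14029.
\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).
\bibitem{Fur} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961).
\bibitem{HK} Y. Hartman and M. Kalantar, \emph{Stationary $C^*$-dynamical systems}, J. Eur. Math. Soc. 25 (2023).
\bibitem{Heuer} N. Heuer, \emph{Cup product in bounded cohomology of the free group}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (2020).
\bibitem{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).
\bibitem{Kai} V. Kaimanovich, \emph{The Poisson formula for groups with hyperbolic properties}, Ann. of Math. 152 (2000).
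\bibitem{MT} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).
\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{Rolli} P. Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.
\bibitem{Yang} W. Yang, \emph{An extreme boundary of acylindrically hyperbolic groups}, arXiv:2511.16400.
\end{thebibliography}

\end{document}
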